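\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{Extinction and strong survival for the contact process\\
with fitness on Galton--Watson trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardona-Tob\'on and Ortgiese gave a moment condition under which the contact
process with random fitness on a Galton--Watson tree dies out for small
infection rates, and another under which it survives strongly for all rates.
We give short, self-contained proofs of both theorems. Extinction follows from
detailed balance for a dominating chain. Strong survival follows from one
explicit supermartingale and a first-moment argument, with no estimate of how
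long a star stays infected or how long the infection takes to cross a path.
The proof also removes from the survival condition the restriction to vertices
with at least seven children.
\end{abstract}

\section{Introduction}

Let $(\xi,F)$ be a random pair in $\{0,1,2,\dots\}\times(0,\infty)$ with
$1<\E\xi<\infty$. Its coordinates may be dependent. Let $T$ be the weighted
Galton--Watson tree with root $\rho$ in which each vertex $v$ has $\xi_v$
children and fitness $F_v$, the pairs $(\xi_v,F_v)$ being independent copies of
$(\xi,F)$. In the contact process with parameter $\lambda>0$, an infected vertex
$u$ recovers at rate $1$ and infects each neighbour $v$ at rate
\[
 w_{uv}=\lambda F_uF_v .
\]
Let $X_t$ be the infected set, started from $X_0=\{\rho\}$, and let $\tau$ be the
extinction time. On a given tree the process \emph{survives strongly} if, with
positive probability, $\rho$ is infected at arbitrarily large times. The critical
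values for survival and for strong survival are denoted $\lambda_1\le\lambda_2$.

\begin{theorem}\label{thm:ext}
Suppose that $M:=\E[F(1+cF)^\xi]<\infty$ for some $c>0$. If $\lambda\le c/M$,
then $\E[F_\rho\tau]\le M$. In particular, the process dies out almost surely.
\end{theorem}

\begin{theorem}\label{thm:surv}
Suppose that, for some $\vartheta>0$,
\begin{equation}\label{eq:B}
 \E\big[(1+F)^{c\xi}\,\one_{\{F\ge\vartheta\}}\big]=\infty
 \qquad\text{for all }c>0 .
\end{equation}
Then, almost surely on the event that $T$ is infinite, the process survives
strongly for every $\lambda>0$. That is, $\lambda_1=\lambda_2=0$.
\end{theorem}

\paragraph{Previous results and proofs.}
For $F\equiv1$, Theorem~\ref{thm:ext} is due to Bhamidi, Nam, Nguyen and
Sly~\cite{BNNS}, and Theorem~\ref{thm:surv} to Huang and Durrett~\cite{HD}, who
extended work of Pemantle~\cite{Pem}. With fitness, they are the two main
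theorems of Cardona-Tob\'on and Ortgiese \cite[Theorems 2.2 and 2.3]{CO}, except
that \cite{CO} assumes \eqref{eq:B} with the smaller indicator
$\one_{\{\xi\ge7,\,F\ge\vartheta\}}$.

The extinction proof in \cite{CO} follows Valesin's simplification \cite{Val} of
\cite{BNNS}. It derives a recursion for mean extinction times from an excursion
decomposition and the stationary laws of several modified processes. The survival
proof is much longer \cite[Sections 5 and 6]{CO}. It shows that a star quickly
acquires many infected leaves, that it keeps them for a long time, and that
repeated attempts during this time carry the infection along a path. It then
applies Pemantle's recursion in time. Related survival proofs \cite{BKV,KSV}
embed an infinite chain of stars or cliques in the graph, and also rest on
estimates of persistence times.

\paragraph{What is new.}
The main simplification is in Theorem~\ref{thm:surv}, where we only ask whether
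the infection \emph{ever} reaches a vertex.
\begin{itemize}
\item Lemma~\ref{lem:hit} bounds this probability by a single application of
optional stopping to an explicit function of the contact process itself. It
replaces all seven star and path lemmas of \cite[Section 5]{CO}, and it treats
large degree and large fitness together.
\item Strong survival then follows from inequality \eqref{eq:key}, which has the
same $t$ on both sides. No recursion in time or renormalisation is needed.
\item The restriction $\xi\ge7$ disappears. For example, Theorem~\ref{thm:surv}
covers the binary tree when $F$ has no finite positive moment.
\end{itemize}
For Theorem~\ref{thm:ext} the gain is smaller. We reach the same recursion as
\cite{CO}, but read it off from an explicit reversible measure.

Several ingredients have precedents. The dominating chain in
Section~\ref{sec:ext} goes back to \cite{BNNS} and is called the reinforced
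contact process in \cite{KSV}. It is a rooted version of Puha's uniform
model, whose reversibility is exploited in \cite{Puha}. Exponential functions of
the number of infected leaves are used in \cite{HD,CO}, for an auxiliary
one-dimensional chain. A different submartingale is used to bound hitting
probabilities in \cite{JLM}. Sending the infection to distant stars and back is
Pemantle's idea \cite{Pem}, and criteria for strong survival in terms of hitting
probabilities are known on regular and periodic trees \cite{LS,Fer}. We use no
result from these papers.

\paragraph{Conventions.}
We use the usual graphical construction. Each vertex carries a rate-$1$ Poisson
process of recovery marks, and each directed edge $(u,v)$ carries a
rate-$w_{uv}$ Poisson process of arrows. Then $v\in X_t$ if a path leads from
$(\rho,0)$ to $(v,t)$ that moves forward in time, uses finitely many arrows and
avoids recovery marks. The process has the strong Markov property, and deleting
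edges, lowering rates or discarding infections can only decrease it. We write
$T_v$ for the subtree consisting of $v$ and its descendants.

\section{Proof of Theorem \ref{thm:ext}}\label{sec:ext}

Fix the weighted tree and keep only generations $0,\dots,n$. Let $\tau_n$ be the
extinction time on this finite tree. Define $Y_t\supseteq X_t$ by ignoring the
recovery marks at a vertex whenever one of its children is in $Y_t$. Then $Y_t$
is either empty or a connected set containing $\rho$. A vertex $v\notin Y_t$ with
parent $u\in Y_t$ is added at rate $w_{uv}$, and a vertex of $Y_t$ with no child
in $Y_t$ is removed at rate $1$.

Add a jump from $\emptyset$ to $\{\rho\}$ at rate $1$. The resulting finite
irreducible chain satisfies detailed balance for the weights
\[
 \pi(A)=\prod_{\text{edges }uv\text{ inside }A}w_{uv},
 \qquad \pi(\emptyset)=\pi(\{\rho\})=1 .
\]
Let $Z_n(T)$ be the sum of $\pi(A)$ over the nonempty states. The stationary
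probability of $\emptyset$ is $1/(1+Z_n(T))$. Each visit to $\emptyset$ has mean
length $1$, so the mean time to go from $\{\rho\}$ to $\emptyset$ is $Z_n(T)$.
Hence $\E[\tau_n\mid T]\le Z_n(T)$.

A connected set containing $\rho$ either omits a given child $v$ of $\rho$, or
meets $T_v$ in a connected set containing $v$. Thus $Z_0=1$ and
\[
 Z_{n+1}(T)=\prod_{v\text{ child of }\rho}\big(1+\lambda F_\rho F_vZ_n(T_v)\big).
\]
Given $(\xi_\rho,F_\rho)$, the weighted trees $T_v$ are independent copies of
$T$. So $z_n=\E[F_\rho Z_n(T)]$ satisfies
\[
 z_0=\E F\le M,\qquad z_{n+1}=\E\big[F(1+\lambda z_nF)^\xi\big].
\]
If $\lambda M\le c$, induction gives $\E[F_\rho\tau_n]\le z_n\le M$ for all $n$.
Every infection path lies in finitely many generations, so $\tau_n\uparrow\tau$.
Monotone convergence gives $\E[F_\rho\tau]\le M$. As $F_\rho>0$, we have
$\tau<\infty$ almost surely. \qed

\section{A hitting lemma}

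For an integer $k\ge0$ and a real number $\beta>0$, put
\[
 W(k,\beta)=(1+\beta)^{\alpha k/10},\qquad\text{where }\alpha=\frac{\beta}{1+\beta}.
\]

\begin{lemma}\label{lem:hit}
Consider a contact process with recovery rate $1$ and symmetric edge rates.
Suppose that $x$ is joined to $k$ distinct neighbours by edges of rate at least
$4\beta$, and to a vertex $y$ by a simple path of $r\ge1$ edges of rate at least
$a>0$. Let $K=2+2/a$. If $W(k,\beta)\ge K^r$, then the process started from
$\{x\}$ infects $y$ at some time with probability at least $1/5$.
\end{lemma}

\begin{proof}
Write $W=W(k,\beta)$, call the $k$ neighbours \emph{leaves}, and let
$x=x_0,\dots,x_r=y$ be the path. It may pass through leaves. Keep only the star
and the path, and let $L$ be the generator of the contact process on this finite
graph. For an infected set $A$ containing exactly $n$ leaves, define
\[
 \varphi(A)=\begin{cases}(1+\beta)^{-n-1}&\text{if }x\in A,\\
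 2(1+\beta)^{-n}&\text{if }x\notin A,\end{cases}
 \qquad\qquad
 \psi(A)=\max\{K^j:x_j\in A\},
\]
with $\max\emptyset=0$. We claim that, whenever $y\notin A$,
\begin{equation}\label{eq:drift}
 L\psi(A)\ge\one_{\{x\in A\}}
 \qquad\text{and}\qquad
 L\varphi(A)\le\frac3W\,\one_{\{x\in A\}} .
\end{equation}

The lemma follows from this claim. Indeed, let $h=\varphi-3\psi/W$, and stop the
process when it first contains $y$ or is empty, which happens in finite time
almost surely. By \eqref{eq:drift}, $h$ of the stopped process is a bounded
supermartingale. We have $h(\{x\})\le1$, $h(\emptyset)=2$, and
$h\ge-3K^r/W\ge-3$ everywhere. By optional stopping, the probability $P$ of
infecting $y$ satisfies $1\ge2(1-P)-3P$, so $P\ge1/5$.

It remains to check \eqref{eq:drift}. Since $\psi$ is increasing in $A$ and
$\varphi$ is decreasing, we may ignore infections, or lower their rates, in both
bounds.

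\smallskip
\emph{The bound on $L\psi$.} If $\psi(A)=0$, then $x\notin A$ and
$L\psi(A)\ge0$. Otherwise $\psi(A)=K^j$ with $j<r$. Only the recovery of $x_j$
can lower $\psi$, while $x_{j+1}$ is infected at rate at least $a$. Therefore
$L\psi(A)\ge a(K-1)K^j-K^j\ge1$.

\smallskip
\emph{The bound on $L\varphi$.} The recovery of a leaf multiplies $\varphi$ by
$1+\beta$, and the infection of a leaf multiplies it by $1-\alpha$. If
$x\notin A$, then $x$ is infected at rate at least $4\beta n$, and this at least
halves $\varphi$. So $L\varphi(A)\le(n\beta-2n\beta)\varphi(A)\le0$.

If $x\in A$, the recovery of $x$ multiplies $\varphi$ by $2(1+\beta)$, so
\begin{equation}\label{eq:gen}
 L\varphi(A)\le\frac{1+2\beta+n\beta-4\alpha\beta(k-n)}{(1+\beta)^{n+1}} .
\end{equation}
From $W\ge2$ we get $k\ge1$ and $\alpha\beta k\ge10\log W>3$. As
$\beta=\alpha+\alpha\beta$, it follows that
$1+2\beta\le3+2\alpha\beta\le3\alpha\beta k$. The numerator in \eqref{eq:gen} is
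therefore at most $\beta(5n-\alpha k)$, and $L\varphi(A)\le0$ if
$n\le\alpha k/5$. If $n>\alpha k/5$, then $n\ge1$, and by Bernoulli's inequality
the numerator is at most
\[
 1+(n+2)\beta\le3\Big(1+\frac{n+1}2\,\beta\Big)\le3(1+\beta)^{(n+1)/2}.
\]
Hence $L\varphi(A)\le3(1+\beta)^{-(n+1)/2}\le3/W$.
\end{proof}

\section{Proof of Theorem \ref{thm:surv}}

Fix $\lambda>0$. Decreasing $\vartheta$ preserves \eqref{eq:B}, so we may assume
that $m:=\E[\xi\one_{\{F\ge\vartheta\}}]>1$. Let $q=\PP(F\ge\vartheta)$.

Condition on $F_\rho\ge\vartheta$ and keep only the component of $\rho$ among the
vertices of fitness at least $\vartheta$. Let $k_v$ be the number of remaining
children of $v$. This \emph{reduced tree} is again a weighted Galton--Watson
tree. Its pairs $(k_v,F_v)$ are obtained by sampling $(\xi,F)$ conditionally on
$F\ge\vartheta$ and then $k\sim\operatorname{Bin}(\xi,q)$, so its mean offspring
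number is $m$.

Lower the rate of each edge between a vertex $v$ and one of its children to
\[
 4\beta_v:=\lambda\vartheta F_v\ \ge\ \lambda\vartheta^2=:a .
\]
The rate of an edge now depends only on the parent. Steps 1--3 concern the
reduced tree with these rates, and probabilities average over both the tree and
the process unless we condition on the tree.

\paragraph{Step 1: choosing hubs.}
Put $K=2+2/a$, $W_v=W(k_v,\beta_v)$ and $p_r=\PP(W_\rho\ge K^r)$. The ratio
$\log W(1,\lambda\vartheta f/4)/\log(1+f)$ is continuous and positive for
$f\ge\vartheta$ and tends to $1/10$ as $f\to\infty$. It is thus bounded below by
some $\eta>0$, and so $W_v\ge(1+F_v)^{\eta k_v}$. Jensen's inequality for the
binomial variable $k$, together with \eqref{eq:B}, gives
\[
 \E[W_\rho^s]\ge\E\big[(1+F)^{s\eta q\xi}\,\big|\,F\ge\vartheta\big]=\infty
 \qquad\text{for all }s>0 .
\]
On the other hand, $\E[W_\rho^s]\le\sum_{r\ge0}K^{s(r+1)}p_r$. Taking $s$ with
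$K^s<m$ shows that the sequence $m^rp_r$ is unbounded. Fix $r\ge2$ such that
\[
 m^{r-1}p_r>25,
\]
and call $v$ a \emph{hub} if $W_v\ge K^r$. A hub has at least one child.
Lemma~\ref{lem:hit} applies to any hub $x$, with its children as leaves, and to
any vertex $y$ at distance $r$ from it.

\paragraph{Step 2: going out.}
Let $V_r$ be generation $r$, and run the process restricted to generations
$0,\dots,r-1$. For $v\in V_r$, let $\sigma_v\le\infty$ be the first time at which
there is an arrow to $v$ from its parent while the parent is infected in this
restricted process. Define
\[
 N=\one_{\{\rho\text{ is a hub}\}}\cdot\#\{v\in V_r:\sigma_v<\infty\}.
\]
The time $\sigma_v$ is the first infection time of $v$ for the contact process on
generations $0,\dots,r-1$ together with $v$. Since $r\ge2$, this graph contains
all children of $\rho$. Applying Lemma~\ref{lem:hit} given the tree, we obtain
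\begin{equation}\label{eq:N}
 \E N\ge\tfrac15\,\E\big[\one_{\{\rho\text{ is a hub}\}}|V_r|\big]
 \ge\tfrac15\,p_r\,m^{r-1}>5 .
\end{equation}

\paragraph{Step 3: coming back.}
Let
\[
 u(t)=\PP(\rho\text{ is a hub and is infected at some time}\ge t).
\]
This function is nonincreasing, and $u(t)\ge p_re^{-t}>0$. We claim that
\begin{equation}\label{eq:key}
 u(t)\ge\tfrac15\,\E\big[1-(1-u(t))^N\big]\qquad\text{for all }t\ge0 .
\end{equation}

Condition on the offspring numbers, fitnesses, recovery marks and outgoing arrows
of all vertices in generations $0,\dots,r-1$. These data determine $V_r$, the
times $\sigma_v$, and $N$. Given them, the trees $T_v$, $v\in V_r$, with their
fitnesses and Poisson processes, are independent copies of the whole reduced
model. For each $v$ counted by $N$, run the contact process inside $T_v$, started
from $\{v\}$ at time $\sigma_v$. These processes are contained in $X$.
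Independently for each such $v$, with probability $u(t)$, the vertex $v$ is a hub
and is infected in its own process at some time $\ge\sigma_v+t$. Hence the event
\[
 D=\{\rho\text{ is a hub, and some hub in }V_r\text{ is infected at some time}\ge t\}
\]
has probability at least $\E[1-(1-u(t))^N]$.

Now condition only on the weighted tree, and apply the strong Markov property at
the first time $\ge t$ at which a hub in the finite set $V_r$ is infected. By
Lemma~\ref{lem:hit}, the infection then travels from that hub to $\rho$ with
probability at least $1/5$. So $u(t)\ge\PP(D)/5$, which proves \eqref{eq:key}.

If $u(t)$ tended to $0$ as $t\to\infty$, then dividing \eqref{eq:key} by $u(t)$
and using Fatou's lemma would give $1\ge\E N/5$, contrary to \eqref{eq:N}. Thus
$\lim_{t\to\infty}u(t)>0$, and with positive probability $\rho$ is infected at
arbitrarily large times.

\paragraph{Step 4: almost every infinite tree.}
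Return to the original model. Call a weighted tree \emph{good} if the process on
it survives strongly, and let $z=\PP(T\text{ is not good})$. By Step 3 and
monotonicity, $z<1$. We finish with the standard zero--one argument.

Suppose that $T_v$ is good for a child $v$ of $\rho$, with strong survival
probability $\theta>0$. An infected endpoint of the edge $\rho v$ sends an arrow
across it before recovering with probability $d=w_{\rho v}/(1+w_{\rho v})$. By the
strong Markov property, for every $t$ the root is infected at some time $\ge t$
with probability at least $d^2\theta$. So $T$ is good.

It follows that $z\le\E[z^\xi]$. By strict convexity of the generating function,
$\E[s^\xi]<s$ whenever $\PP(T\text{ is finite})<s<1$. Hence
$z\le\PP(T\text{ is finite})$. Finite trees are not good, so almost every infinite
tree is good. Applying this to $\lambda=1,\frac12,\frac13,\dots$ and using
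monotonicity in $\lambda$ completes the proof. \qed

\end{document}
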